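\documentclass[a4paper,11pt]{amsart}

\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[version=3]{mhchem}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\k}{{\kappa}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Global convergence in dual phosphorylation]{Global convergence in the dual phosphorylation network and the role of unbinding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The sequential and distributive dual phosphorylation network is a basic bistable module of cell signalling. It was recently shown to have no Hopf bifurcation under mass-action kinetics, but this local statement does not decide whether it oscillates. We prove that every solution converges to a steady state if each of the four intermediate complexes unbinds at a rate exceeding the sum of the catalytic constants of the other three. The binding constants and the total amounts are arbitrary, and every configuration of steady states of the network occurs in this regime. For arbitrary rate constants, we prove the same under an explicit bound on the total amounts of the enzymes. In both cases the global attractor is a point or an arc, which determines the phase portrait. The proof rests on an invariant box for a matrix Riccati equation. We also disprove three conjectures of Feliu and Kaihnsa, according to which unbinding reactions have no influence on Hopf bifurcations: one such reaction can create a Hopf bifurcation, even in a network that has no periodic orbit without it. Convergence in the dual phosphorylation network for the remaining parameter values stays open.

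\vskip 0.1in
\noindent
{\bf Keywords:} Dual phosphorylation network, global convergence, global attractor, Riccati equation, Hopf bifurcation, oscillation.

\medskip
\noindent {\bf 2020 MSC:} 37N25, 34D23, 34D45, 92C42, 92C45.
\end{abstract}

\section{Introduction}

Many signalling proteins are switched on and off by a kinase $K$ and a phosphatase $F$ acting on several sites of a substrate $S$. The long-term behavior of such a system depends on its mechanism. With one site, or with processive enzymes, all solutions with given total amounts converge to one steady state \cite{AS,CS}. With two sites, a processive kinase and a distributive phosphatase, there can be periodic solutions \cite{SK,CMS}. The case of two sites and two distributive enzymes is the network
\begin{align}\label{eq:net}
\begin{split}
S_0 + K &\ce{<=>[a_1][d_1]} KS_0 \ce{->[k_1]} S_1+K \ce{<=>[a_2][d_2]} KS_1 \ce{->[k_2]} S_2+K \\
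S_2 + F &\ce{<=>[a_4][d_4]} FS_2 \ce{->[k_4]} S_1+F \ce{<=>[a_3][d_3]} FS_1 \ce{->[k_3]} S_0+F,
\end{split}
\end{align}
taken with mass-action kinetics. It can be bistable \cite{MHK,HR}, and it has at most three positive steady states for given total amounts \cite{WS1}. Whether it can oscillate is a long-standing question.

Most of the work on this question is local. Hopf bifurcations were excluded for irreversible networks with two of the four intermediates in \cite{CFM}, for the networks with three intermediates by Feliu and Kaihnsa \cite{FK}, and finally for \eqref{eq:net} itself by Vassena \cite{V}. The last two proofs use large symbolic computations with Hurwitz determinants. Such results give no information on periodic orbits away from the steady states. The global results we know of concern a singular limit. The planar Michaelis--Menten approximation of \eqref{eq:net} has no periodic orbit \cite{BM,T}. For the full system, Wang and Sontag \cite{WS2} used singular perturbation theory to show that almost every solution converges when the enzymes are sufficiently scarce compared with the substrate. Their threshold is not explicit, and the exceptional set could contain unstable periodic orbits.

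Our main result, Theorem~\ref{thm:main}, is a convergence theorem for all solutions of the full system, under explicit inequalities. One of its cases is the condition
\begin{equation}\label{eq:fast}
d_i>\sum_{j\neq i}k_j,\qquad i=1,\dots,4.
\end{equation}
If \eqref{eq:fast} holds, then every solution converges to a steady state, whatever the binding constants and the total amounts are. In particular the enzymes may be as abundant as the substrate, and may sequester most of it. Condition \eqref{eq:fast} puts no restriction on the steady states, so it is compatible with bistability (Remark~\ref{rem:all}). A second case of the theorem allows arbitrary rate constants, including $d_i=0$, and bounds the total amounts of the enzymes independently of the amount of substrate. In both cases the global attractor of the six-dimensional system has dimension at most one. It follows that a unique steady state is globally asymptotically stable, and that three nondegenerate steady states are always two sinks joined by the unstable manifold of a saddle (Corollary~\ref{cor:portrait}). We do not settle the question for all parameter values; see Remark~\ref{rem:open}.

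The proof compares two solutions that are bounded for all times. Their difference solves a linear system whose coefficients vary in time and can be arbitrarily large. We decouple this system into a fast part and a planar part by means of a matrix Riccati equation, as in the classical transformation of Chang \cite{Chang}. The new point is that the Riccati equation has an invariant box of nonnegative matrices that does not depend on those coefficients. This replaces the small parameter of perturbation theory, and it makes the planar part competitive. We then run time backwards, as in Hirsch's work on competitive systems \cite{Hirsch}. Our coordinates are those of the total quasi-steady-state approximation \cite{BBS}, which are also used in \cite{V}.

Condition \eqref{eq:fast} involves the unbinding reactions in an essential way. Feliu and Kaihnsa conjectured in \cite{FK} that, in any network, such reactions can be deleted without affecting the existence of Hopf bifurcations. They gave three versions of the conjecture and proved one of them under additional hypotheses. Our second result, Theorem~\ref{thm:counter}, is that all three versions are false. One counterexample is a closed circuit of two enzymes with a Michaelis--Menten step. In the other, deleting the unbinding reaction eliminates all periodic orbits.

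The paper is organized as follows. Section~\ref{sec:background} fixes the notation and collects standard facts. Section~\ref{sec:reverse} contains the counterexamples. In Section~\ref{sec:convergence} we state the convergence theorem and derive it from a comparison result, Proposition~\ref{prop:key}, which is proved in Section~\ref{sec:proof}. No computer calculation is needed.

\section{Background}\label{sec:background}

We recall what we need on Hopf bifurcations, write down the equations of \eqref{eq:net}, and introduce the global attractor.

\subsection{Reaction networks and Hopf bifurcations}
All networks carry mass-action kinetics. The \emph{reduced characteristic polynomial} at a steady state is the characteristic polynomial of the Jacobian matrix restricted to the stoichiometric subspace. The steady state is \emph{nondegenerate} if zero is not a root. By \emph{purely imaginary roots} we mean a pair $\pm \mathrm{i}\omega$ with $\omega>0$. A \emph{simple Hopf bifurcation} occurs along a curve of parameters and positive steady states if a simple pair of roots crosses the imaginary axis with nonzero speed, while the other roots have negative real part. By Hopf's theorem, there are then nonconstant periodic solutions for some parameter values on the curve. We only need the following case of Liu's criterion \cite{Liu}.

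\begin{lemma}\label{lem:cubic}
Let $p=z^3+c_1z^2+c_2z+c_3$ be a real polynomial and let $H=c_1c_2-c_3$. If $p$ has purely imaginary roots, then $H=0$. Conversely, assume that $p$ depends smoothly on $\tau$, and that $c_1>0$, $c_2>0$, $H=0$ and $dH/d\tau\neq0$ at $\tau_0$. Then at $\tau_0$ a simple pair of roots crosses the imaginary axis with nonzero speed, and the third root is negative.
\end{lemma}

\begin{proof}
If the roots are $\rho\pm \mathrm{i}\omega$ and $\zeta$, then $H=-2\rho\big((\rho+\zeta)^2+\omega^2\big)$. If $H=0$, then $p=(z+c_1)(z^2+c_2)$. Both claims follow.
\end{proof}

\subsection{The dual phosphorylation system}
In \eqref{eq:net} we assume $a_i>0$, $k_i>0$ and $d_i\geq0$. We put
\[ \mu_i:=d_i+k_i,\qquad m_i:=\mu_i/a_i,\qquad i=1,\dots,4,\]
so the $m_i$ are the Michaelis constants. Let $s_0,s_1,s_2,e,f$ be the concentrations of $S_0,S_1,S_2,K,F$, and let $y_1,y_2,y_3,y_4$ be those of $KS_0,KS_1,FS_1,FS_2$, in this order. The total amounts
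\[ K_T=e+y_1+y_2,\qquad F_T=f+y_3+y_4,\qquad S_T=s_0+s_1+s_2+y_1+y_2+y_3+y_4\]
are conserved. We fix positive values for them and let $\Omega\subset\R^9_{\geq0}$ be the set of states with these totals. It is a compact convex set of dimension six, and it is forward invariant.

Let $P:=s_0+y_1$ and $Q:=s_2+y_4$ be the amounts of unphosphorylated and of doubly phosphorylated substrate. Then $(P,Q,y_1,\dots,y_4)$ are affine coordinates on $\Omega$, with
\begin{equation}\label{eq:free}
\begin{gathered}
s_0=P-y_1,\qquad s_1=S_T-P-Q-y_2-y_3,\qquad s_2=Q-y_4,\\
e=K_T-y_1-y_2,\qquad f=F_T-y_3-y_4 .
\end{gathered}
\end{equation}
In these coordinates the mass-action system is
\begin{equation}\label{eq:ode}
\begin{aligned}
\dot P&=k_3y_3-k_1y_1, &\qquad \dot y_1&=a_1s_0e-\mu_1y_1, &\qquad \dot y_3&=a_3s_1f-\mu_3y_3,\\
\dot Q&=k_2y_2-k_4y_4, & \dot y_2&=a_2s_1e-\mu_2y_2, & \dot y_4&=a_4s_2f-\mu_4y_4.
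\end{aligned}
\end{equation}
The amount of phosphate carried by the substrate is
\[ \Phi:=(s_1+y_2+y_3)+2(s_2+y_4)=S_T-P+Q .\]

\subsection{The global attractor}
Let $\varphi_t$ denote the flow of \eqref{eq:ode}. A solution is \emph{complete} if it is defined and lies in $\Omega$ for all $t\in\R$. The \emph{global attractor} is
\[ \A:=\bigcap_{t\geq0}\varphi_t(\Omega).\]
As a decreasing intersection of nonempty compact connected sets, $\A$ is nonempty, compact and connected. It is the union of the orbits of all complete solutions, and it contains the $\omega$-limit set of every point of $\Omega$.

\begin{lemma}\label{lem:basic}
There are positive constants $e_0,f_0$ such that $e\geq e_0$ and $f\geq f_0$ on $\A$. All steady states in $\Omega$ are positive, and there are at most three of them.
\end{lemma}

\begin{proof}
With $\mu=\min_i\mu_i$ and $a=\max_i a_i$, we have on $\Omega$
\[\dot e=\mu_1y_1+\mu_2y_2-(a_1s_0+a_2s_1)e\geq \mu K_T-(\mu+aS_T)e.\]
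Integrating from $-\infty$ along a complete solution gives $e\geq \mu K_T/(\mu+aS_T)$. The bound for $f$ is analogous. At a steady state, $e,f>0$ and \eqref{eq:ode} show that $s_0,y_1,y_3,s_1,y_2,y_4,s_2$ are all zero or all positive. Since $S_T>0$, they are positive. Wang and Sontag \cite{WS1} proved that there are at most three positive steady states with given totals. This includes the case $d_i=0$, because the steady states depend on the rate constants only through the $k_i$ and $m_i$.
\end{proof}

\section{Reverse reactions can create Hopf bifurcations}\label{sec:reverse}

Let $G$ be a network containing a motif
\begin{equation}\label{eq:motif}
 C\ce{<=>}Y\ce{->}C',
\end{equation}
where $C,C'$ are complexes and the species $Y$ occurs in no other complex. Let $G'$ be obtained from $G$ by deleting the reaction $Y\to C$. Conjectures 3.1, 3.2 and 3.3 of \cite{FK} make the following assertions. In (C2) and (C3), the polynomials range over all positive rate constants and all positive steady states; in \cite{FK} they are written in convex parameters.
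\begin{enumerate}[label=(C\arabic*)]
\item $G$ admits a Hopf bifurcation if and only if $G'$ does.
\item Some reduced characteristic polynomial of $G$ has purely imaginary roots if and only if some reduced characteristic polynomial of $G'$ does.
\item Every reduced characteristic polynomial of $G$ is one of $G'$.
\end{enumerate}
We consider two networks. The first one is closed. It describes two enzymes $U,V$ with inactive forms $U_0,V_0$, and its motif is a Michaelis--Menten step catalyzed by $U$:
\begin{equation}\label{eq:Ga}\tag{$G_a$}
\begin{gathered}
U_0+U\ce{->[\k_1]}2U,\qquad U+V\ce{->[\k_2]}U_0+V,\qquad V_0+U\ce{->[\k_3]}V+U,\\
V+U\ce{<=>[\k_4][\k_5]}Y\ce{->[\k_6]}V_0+U.
\end{gathered}
\end{equation}
The second one has three species:
\begin{equation}\label{eq:Gb}\tag{$G_b$}
\begin{gathered}
X_1\ce{->[\k_1]}2X_1,\qquad X_1+X_2\ce{->[\k_2]}X_2,\qquad X_1\ce{->[\k_3]}X_1+X_2,\qquad X_2\ce{->[\k_4]}0,\\
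X_1+X_2\ce{<=>[\k_5][\k_6]}Y\ce{->[\k_7]}0.
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:counter}
The networks \ref{eq:Ga} and \ref{eq:Gb} admit simple Hopf bifurcations. No reduced characteristic polynomial of $G_a'$ or $G_b'$ at a positive steady state has purely imaginary roots, and $G_b'$ has no nonconstant positive periodic solution for any rate constants. In particular, \textup{(C1)}, \textup{(C2)} and \textup{(C3)} are false.
\end{theorem}

We treat the two networks in turn.

\subsection{Network \ref{eq:Ga}}
The quantities $u_0+u+y$ and $v_0+v+y$ are conserved, and we use them to eliminate $u$ and $v_0$. The remaining equations are
\[ \dot u_0=u(\k_2v-\k_1u_0),\qquad \dot v=u(\k_3v_0-\k_4v)+\k_5y,\qquad \dot y=\k_4uv-(\k_5+\k_6)y.\]
At a positive steady state, $\k_2v=\k_1u_0$ and $\k_4v-\k_3v_0=\k_5y/u$. Hence the Jacobian matrix in the coordinates $(u_0,v,y)$ is
\[
\begin{bmatrix}
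-\k_1u & \k_2u & 0\\
\k_5y/u & -(\k_3+\k_4)u & \k_5y/u+\k_5-\k_3u\\
-\k_4v & \k_4u & -\k_4v-\k_5-\k_6
\end{bmatrix}.
\]
For $G_a'$ we set $\k_5=0$. The characteristic polynomial is then $(z+r)(z^2+q_1z+q_2)-c$, where
\[ r=\k_1u,\quad q_1=(\k_3+\k_4)u+\k_4v+\k_6,\quad q_2=(\k_3+\k_4)(\k_4v+\k_6)u+\k_3\k_4u^2,\quad c=\k_2\k_3\k_4u^2v\]
are positive. Thus $H=q_1(r^2+rq_1+q_2)+c>0$, and there are no purely imaginary roots by Lemma~\ref{lem:cubic}.

For \ref{eq:Ga} and $\tau>0$, we take
\[ (\k_1,\dots,\k_6)=(68\tau,290\tau,1,8,6,2),\qquad (u_0,u,v_0,v,y)=\big(\tfrac{145}{34},1,2,1,1\big).\]
This is a steady state for all $\tau$, with Jacobian matrix and characteristic polynomial
\[
\begin{bmatrix}-68\tau&290\tau&0\\ 6&-9&11\\ -8&8&-16\end{bmatrix},\qquad z^3+(25+68\tau)z^2+(56-40\tau)z+1488\tau .
\]
Here $H=40(1-\tau)(35+68\tau)$, and at $\tau=1$ the polynomial is $(z+93)(z^2+16)$. By Lemma~\ref{lem:cubic}, a simple Hopf bifurcation occurs at $\tau=1$.

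\subsection{Network \ref{eq:Gb}}
The equations are
\begin{align*}
\dot x_1&=\k_1x_1-(\k_2+\k_5)x_1x_2+\k_6y,\\
\dot x_2&=\k_3x_1-\k_4x_2-\k_5x_1x_2+\k_6y,\\
\dot y&=\k_5x_1x_2-(\k_6+\k_7)y .
\end{align*}
For $G_b'$ we set $\k_6=0$, and the first two equations form a planar system. At a positive steady state its Jacobian matrix has trace $-\k_4-\k_5x_1<0$, and the third eigenvalue of the full system is $-\k_7$. So there are no purely imaginary roots. After division by $x_1$, the planar vector field has divergence $-\k_4/x_1-\k_5<0$. By Dulac's criterion, $x_1$ and $x_2$ are constant along any positive periodic solution. The third equation then shows that $y$ is constant too.

For \ref{eq:Gb} and $\tau>0$, we take $(\k_1,\dots,\k_7)=(\tau+1,\tau,2,1,3,2,1)$. Then $(1,1,1)$ is a steady state, with Jacobian matrix and characteristic polynomial
\[
\begin{bmatrix}-2&-\tau-3&2\\ -1&-4&2\\ 3&3&-3\end{bmatrix},\qquad z^3+9z^2+(11-\tau)z+3(\tau+1).
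\]
Here $H=12(8-\tau)$, and at $\tau=8$ the polynomial is $(z+9)(z^2+3)$. By Lemma~\ref{lem:cubic}, a simple Hopf bifurcation occurs at $\tau=8$. This completes the proof of Theorem~\ref{thm:counter}. \qed

\begin{remark}
Theorem 3.4 of \cite{FK} establishes (C3) under five assumptions. One of them, (A4), asks that one of the two species in $C$ is not a reactant outside the motif. It fails in both examples, so the theorems of \cite{FK} are not affected.
\end{remark}

\section{Global convergence in the dual phosphorylation network}\label{sec:convergence}

We return to system \eqref{eq:ode}. Let $E_1=E_2:=K_T$ and $E_3=E_4:=F_T$, so that $E_i$ is the total amount of the enzyme in the $i$-th intermediate. We work under the following hypothesis.

\medskip
\noindent
\textbf{(H)} There are numbers $\theta_1=\theta_2$ and $\theta_3=\theta_4$ in $(0,1]$ such that, with $\lambda:=\sum_{j=1}^4k_j\theta_j$,
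\begin{equation}\label{eq:H}
 a_iE_i(1-\theta_i)<(\mu_i-\lambda)\theta_i,\qquad i=1,\dots,4 .
\end{equation}

\begin{theorem}\label{thm:main}
Assume \textup{(H)}. Then the following statements hold for the mass-action system of \eqref{eq:net}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every solution in $\Omega$ converges to a steady state. In particular, there is no nonconstant periodic solution.
\item The function $\Phi$ maps $\A$ homeomorphically onto a compact interval. Either $\A$ is a single steady state, or it is an arc whose endpoints are steady states. In the second case, $\A$ consists of the steady states and of one heteroclinic orbit between each two consecutive ones.
\end{enumerate}
Hypothesis \textup{(H)} holds in each of the following two cases.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $d_i>\sum_{j\neq i}k_j$ for $i=1,\dots,4$, with arbitrary $a_i$, $K_T$, $F_T$ and $S_T$.
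\item $\displaystyle \frac{(k_1+k_2)K_T}{\min(m_1,m_2)}+\frac{(k_3+k_4)F_T}{\min(m_3,m_4)}\leq\frac14\min_i\mu_i$, with arbitrary $S_T$.
\end{enumerate}
\end{theorem}

The main work lies in the next proposition, which is proved in Section~\ref{sec:proof}.

\begin{proposition}\label{prop:key}
Assume \textup{(H)}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $x,\tilde x\in\A$ and $\Phi(x)=\Phi(\tilde x)$, then $x=\tilde x$.
\item At every steady state in $\Omega$, the Jacobian matrix of \eqref{eq:ode} has five eigenvalues with negative real part, counted with multiplicity, and the sixth eigenvalue is real.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We start with (ii). By Proposition~\ref{prop:key}(i), $\Phi$ is continuous and injective on the compact connected set $\A$. So it is a homeomorphism onto a compact interval. Each $\varphi_t$ restricts to a homeomorphism of $\A$ and hence permutes its endpoints. By continuity in $t$, the endpoints are steady states. An interval contains no circle, so a nonconstant solution in $\A$ is not periodic, and $\Phi$ is strictly monotone along it. It therefore converges to a steady state in each time direction, and its orbit is the open subarc between these two. This proves (ii).

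For (i), let $x(t)$ be any solution in $\Omega$, and put
\[ c_-=\liminf_{t\to\infty}\Phi(x(t)),\qquad c_+=\limsup_{t\to\infty}\Phi(x(t)).\]
If $c_-=c_+$, then the $\omega$-limit set lies in $\A\cap\{\Phi=c_-\}$. It is thus a single point, and $x(t)$ converges to a steady state.

Assume now that $c_-<c_+$. The derivative of $\Phi$ along solutions is the continuous function $\dot\Phi=k_1y_1+k_2y_2-k_3y_3-k_4y_4$ on $\Omega$. For $c\in(c_-,c_+)$, the solution crosses the level $\Phi=c$ in both directions at arbitrarily late times. Hence there are sequences $t_n,t_n'\to\infty$ with
\[ \Phi(x(t_n))=\Phi(x(t_n'))=c,\qquad \dot\Phi(x(t_n))\geq0\geq\dot\Phi(x(t_n')).\]
Every accumulation point of $x(t_n)$ or $x(t_n')$ lies in $\A\cap\{\Phi=c\}$, which consists of one point $x_c$. It follows that $\dot\Phi(x_c)=0$ for all $c\in(c_-,c_+)$. Therefore $\Phi$ is constant along the solution through $x_c$. This solution stays in $\A$, where $\Phi$ is injective, so $x_c$ is a steady state. We have found infinitely many steady states, contradicting Lemma~\ref{lem:basic}. This proves (i).

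It remains to check (H) in the two cases. In case (a) we take all $\theta_i=1$. Then \eqref{eq:H} reads $\mu_i>k_1+k_2+k_3+k_4$, which is the assumption. In case (b), let $\bar m_1=\bar m_2=\min(m_1,m_2)$ and $\bar m_3=\bar m_4=\min(m_3,m_4)$, and take $\theta_i=2E_i/(2E_i+\bar m_i)$. Since $\theta_i<2E_i/\bar m_i$, we have $\lambda<\frac12\min_i\mu_i$. Hence
\[ a_iE_i(1-\theta_i)\leq \frac{\mu_iE_i}{\bar m_i}\cdot\frac{\bar m_i}{2E_i+\bar m_i}=\frac{\mu_i\theta_i}{2}<(\mu_i-\lambda)\theta_i. \qedhere\]
\end{proof}

\begin{corollary}\label{cor:portrait}
Assume \textup{(H)}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\Omega$ contains exactly one steady state, then it is globally asymptotically stable in $\Omega$.
\item If $\Omega$ contains three nondegenerate steady states $x^1,x^2,x^3$, ordered by increasing $\Phi$, then $x^1$ and $x^3$ are asymptotically stable, and $x^2$ is a saddle whose unstable manifold is $\A\setminus\{x^1,x^3\}$. Every solution that does not lie in the five-dimensional stable manifold of $x^2$ converges to $x^1$ or to $x^3$.
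\end{enumerate}
\end{corollary}

\begin{proof}
In (i), $\A$ is a point by Theorem~\ref{thm:main}(ii). Every neighborhood of this point contains the forward invariant set $\varphi_t(\Omega)$ for large $t$. Together with continuous dependence on initial values, this gives stability.

In (ii), there are no other steady states by Lemma~\ref{lem:basic}, so $x^1$ and $x^3$ are the endpoints of $\A$. By Proposition~\ref{prop:key}(ii), each $x^i$ is a sink or a saddle with a one-dimensional unstable manifold. A saddle lies in the relative interior of $\Omega$, so both branches of its unstable manifold belong to $\A$. Only one nonconstant orbit of $\A$ is adjacent to an endpoint, and hence $x^1$ and $x^3$ are sinks. The two heteroclinic orbits in $\A$ cannot start at a sink, so both start at $x^2$, which is therefore a saddle. The last claim follows from Theorem~\ref{thm:main}(i).
\end{proof}

\begin{remark}\label{rem:all}
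Every configuration of steady states of \eqref{eq:net} occurs in case (a). Indeed, given any rate constants and $D>0$, replace $d_i$ by $d_i+D$ and $a_i$ by $a_i(\mu_i+D)/\mu_i$. This multiplies the right-hand side of each equation for $y_i$ in \eqref{eq:ode} by a positive constant and leaves the other two equations unchanged. The steady states and their nondegeneracy are the same as before, and (a) holds for $D\geq k_1+k_2+k_3+k_4$. In particular, both cases of Corollary~\ref{cor:portrait} occur.
\end{remark}

\begin{remark}\label{rem:open}
We do not know whether periodic orbits can exist when (H) fails, for instance when all $d_i=0$ and the enzymes are abundant. Our method cannot dispense with some hypothesis of this kind. Under (a), it applies to the linear system \eqref{eq:lin} below with arbitrary positive constants $A_i,B_i$. Without such a condition, the matrix of that system can have three eigenvalues with positive real part \cite[Section~3]{V}. A proof for all parameter values would have to use mass-action kinetics in a finer way.
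\end{remark}

\section{Proof of Proposition~\ref{prop:key}}\label{sec:proof}

Throughout this section we assume (H). The proof has three steps:
\begin{itemize}
\item Step 1: Write a linear system for the difference of two complete solutions.
\item Step 2: Decouple it by means of a nonnegative solution of a Riccati equation.
\item Step 3: Study the bounded solutions of the decoupled system and conclude.
\end{itemize}

\medskip
\noindent
\textbf{Step 1. The difference of two solutions.}
Let $x(t)$ and $\tilde x(t)$ be complete solutions. For any coordinate $g$ we write $\Delta g=g-\tilde g$, and we define
\[ u:=(\Delta P,\ \Delta Q)^\top,\qquad w:=(\Delta y_1,\ -\Delta y_2,\ -\Delta y_3,\ \Delta y_4)^\top.\]
By \eqref{eq:free},
\begin{gather*}
\Delta s_0=u_1-w_1,\qquad \Delta s_1=-(u_1+u_2-w_2-w_3),\qquad \Delta s_2=u_2-w_4,\\
\Delta e=w_2-w_1,\qquad \Delta f=w_3-w_4 .
\end{gather*}
We use the identity $\Delta(s_0e)=e\,\Delta s_0+\tilde s_0\,\Delta e$ and its analogues for the other three products. With
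\[ (A_1,A_2,A_3,A_4):=(a_1e,\,a_2e,\,a_3f,\,a_4f),\qquad (B_1,B_2,B_3,B_4):=(a_1\tilde s_0,\,a_2\tilde s_1,\,a_3\tilde s_1,\,a_4\tilde s_2),\]
system \eqref{eq:ode} gives
\begin{align*}
\dot u_1&=-k_1w_1-k_3w_3,\\
\dot u_2&=-k_2w_2-k_4w_4,\\
\dot w_1&=A_1(u_1-w_1)+B_1(w_2-w_1)-\mu_1w_1,\\
\dot w_2&=A_2(u_1+u_2-w_2-w_3)+B_2(w_1-w_2)-\mu_2w_2,\\
\dot w_3&=A_3(u_1+u_2-w_2-w_3)+B_3(w_4-w_3)-\mu_3w_3,\\
\dot w_4&=A_4(u_2-w_4)+B_4(w_3-w_4)-\mu_4w_4 .
\end{align*}
In matrix form,
\begin{equation}\label{eq:lin}
 \dot u=-\Gamma w,\qquad \dot w=N(t)u+M(t)w,
\end{equation}
where, with $D_i:=A_i+B_i+\mu_i$,
\[
\Gamma=\begin{bmatrix}k_1&0&k_3&0\\0&k_2&0&k_4\end{bmatrix},\quad
N=\begin{bmatrix}A_1&0\\A_2&A_2\\A_3&A_3\\0&A_4\end{bmatrix},\quad
M=\begin{bmatrix}-D_1&B_1&0&0\\B_2&-D_2&-A_2&0\\0&-A_3&-D_3&B_3\\0&0&B_4&-D_4\end{bmatrix}.
\]
The functions $A_i,B_i$ are continuous and bounded on $\R$, and by Lemma~\ref{lem:basic} they satisfy
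\begin{equation}\label{eq:coeff}
 0\leq A_i\leq a_iE_i,\qquad B_i\geq0,\qquad \inf_t A_1>0 .
\end{equation}
If $x=\tilde x$ is a steady state, then \eqref{eq:lin} has constant coefficients and is the linearization of \eqref{eq:ode} at $x$, up to the signs of two coordinates.

By \eqref{eq:H} and \eqref{eq:coeff}, there is $\varepsilon>0$ such that
\begin{equation}\label{eq:eps}
 A_i(t)(1-\theta_i)-\mu_i\theta_i+\lambda\theta_i\leq-\varepsilon\theta_i\qquad\text{for all }t\in\R\text{ and }i=1,\dots,4 .
\end{equation}

\medskip
\noindent
\textbf{Step 2. The Riccati equation.}
For a $4\times2$ matrix $R=(r_{ij})$, consider the equation
\begin{equation}\label{eq:riccati}
 \dot R=N+MR+R\,\Gamma R
\end{equation}
and the box
\[ \B:=\{R\in\R^{4\times2} : 0\leq r_{ij}\leq\theta_i\text{ for all }i,j\}.\]

\begin{lemma}\label{lem:box}
The box $\B$ is forward invariant under \eqref{eq:riccati}. There is a solution $R\colon\R\to\B$, and it can be chosen constant if the $A_i,B_i$ are constant. Every solution $R\colon\R\to\B$ satisfies $\inf_t r_{11}>0$.
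\end{lemma}

\begin{proof}
Let $q_{ij}$ be the entries of $R\,\Gamma R$. For $R\in\B$,
\begin{equation}\label{eq:q}
 0\leq q_{ij}=r_{i1}(k_1r_{1j}+k_3r_{3j})+r_{i2}(k_2r_{2j}+k_4r_{4j})\leq\lambda\theta_i .
\end{equation}
With $\delta_{ij}$ the Kronecker symbol, the $j$-th column of \eqref{eq:riccati} reads
\begin{align*}
\dot r_{1j}&=A_1(\delta_{1j}-r_{1j})+B_1(r_{2j}-r_{1j})-\mu_1r_{1j}+q_{1j},\\
\dot r_{2j}&=A_2(1-r_{3j}-r_{2j})+B_2(r_{1j}-r_{2j})-\mu_2r_{2j}+q_{2j},\\
\dot r_{3j}&=A_3(1-r_{2j}-r_{3j})+B_3(r_{4j}-r_{3j})-\mu_3r_{3j}+q_{3j},\\
\dot r_{4j}&=A_4(\delta_{2j}-r_{4j})+B_4(r_{3j}-r_{4j})-\mu_4r_{4j}+q_{4j}.
\end{align*}
Let $R\in\B$. If $r_{ij}=0$, then each term in the equation for $r_{ij}$ is nonnegative, because all entries of $R$ lie in $[0,1]$. If $r_{ij}=\theta_i$, then the term with $A_i$ is at most $A_i(1-\theta_i)$. The term with $B_i$ is nonpositive, because $\theta_1=\theta_2$ and $\theta_3=\theta_4$. By \eqref{eq:q} and \eqref{eq:eps}, it follows that $\dot r_{ij}\leq-\varepsilon\theta_i<0$. Thus the vector field points into $\B$, or is tangent to it, on every face. It is continuous in $t$ and locally Lipschitz in $R$, so $\B$ is forward invariant.

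Let $R_n\colon[-n,\infty)\to\B$ be the solution with $R_n(-n)=0$. These functions and their derivatives are uniformly bounded. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to a solution $R\colon\R\to\B$. If the coefficients are constant, then the compact convex forward invariant set $\B$ contains a stationary point, by Brouwer's theorem.

Finally, $\dot r_{11}\geq A_1-D_1r_{11}$ on $\B$. Integrating from $-\infty$ gives $r_{11}\geq\inf_t A_1/\sup_t D_1>0$.
\end{proof}

We fix a solution $R\colon\R\to\B$ and put $v:=w-Ru$. By \eqref{eq:lin} and \eqref{eq:riccati},
\[ \dot v=Nu+Mw-(N+MR+R\,\Gamma R)u+R\,\Gamma w=(M+R\,\Gamma)v .\]
Hence \eqref{eq:lin} is equivalent to the triangular system
\begin{equation}\label{eq:tri}
 \dot u=-\Gamma R\,u-\Gamma v,\qquad \dot v=(M+R\,\Gamma)v .
\end{equation}

\begin{lemma}\label{lem:decay}
Let $\|v\|:=\max_i|v_i|/\theta_i$. Every solution of $\dot v=(M+R\,\Gamma)v$ satisfies
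\[ \|v(t)\|\leq\exp(-\varepsilon(t-t_0))\,\|v(t_0)\|\qquad\text{for }t\geq t_0 .\]
\end{lemma}

\begin{proof}
Put $L=M+R\,\Gamma$ and $\theta=(\theta_1,\dots,\theta_4)^\top$. The matrix $R\,\Gamma$ is nonnegative, and
\[ (R\,\Gamma\theta)_i=r_{i1}(k_1\theta_1+k_3\theta_3)+r_{i2}(k_2\theta_2+k_4\theta_4)\leq\lambda\theta_i .\]
In the expression $M_{ii}\theta_i+\sum_{l\neq i}|M_{il}|\theta_l$, the two terms with $B_i$ cancel. What is left is $-(A_i+\mu_i)\theta_i$ for $i=1,4$, and $-(A_i+\mu_i)\theta_i+A_i\theta_{5-i}$ for $i=2,3$. In all cases this is at most $A_i(1-\theta_i)-\mu_i\theta_i$. By \eqref{eq:eps},
\[ L_{ii}\theta_i+\sum_{l\neq i}|L_{il}|\theta_l\leq-\varepsilon\theta_i,\qquad i=1,\dots,4 .\]
Suppose that $v\neq0$ and that the maximum defining $\|v\|$ is attained at the index $i$. Then $|v_l|\leq\theta_l\|v\|$ for all $l$, with equality for $l=i$, and so $\frac{d}{dt}|v_i|\leq-\varepsilon\theta_i\|v\|$. Therefore the right derivative of $\|v\|$ is at most $-\varepsilon\|v\|$, which gives the claim.
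\end{proof}

\medskip
\noindent
\textbf{Step 3. Bounded solutions.}

\begin{lemma}\label{lem:order}
If $(u,w)$ is a solution of \eqref{eq:lin} that is bounded on $\R$, then $w=Ru$ and $u_1u_2\leq0$ at all times.
\end{lemma}

\begin{proof}
The function $v=w-Ru$ is bounded on $\R$. Letting $t_0\to-\infty$ in Lemma~\ref{lem:decay} gives $v=0$. By \eqref{eq:tri}, $\dot u=-\Gamma R\,u$. The $2\times2$ matrix $\Gamma R$ is nonnegative, and by Lemma~\ref{lem:box} its $(1,1)$ entry is at least $\gamma:=k_1\inf_t r_{11}>0$.

Assume that $u_1(t_0)u_2(t_0)>0$ for some $t_0$. After changing the sign of the solution if necessary, both factors are positive. The function $\hat u(t):=u(t_0-t)$ solves $\frac{d}{dt}\hat u=\Gamma R(t_0-t)\,\hat u$. So both of its entries are positive and nondecreasing for $t\geq0$, and $\frac{d}{dt}\hat u_1\geq\gamma\hat u_1$. Then $u_1$ is unbounded, a contradiction.
\end{proof}

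\begin{proof}[Proof of Proposition~\ref{prop:key}]
For (i), consider the complete solutions through $x$ and $\tilde x$ at time $0$. Their difference is a bounded solution of \eqref{eq:lin}. Since $\Delta\Phi=u_2-u_1$, the assumption gives $u_1(0)=u_2(0)$. By Lemma~\ref{lem:order}, $u_1(0)u_2(0)\leq0$, so $u(0)=0$ and $w(0)=R(0)u(0)=0$. Hence $x=\tilde x$.

For (ii), we consider \eqref{eq:lin} at the steady state and choose $R$ constant. By \eqref{eq:tri}, the eigenvalues of the Jacobian matrix are those of $M+R\,\Gamma$ together with those of $-\Gamma R$. The four eigenvalues of $M+R\,\Gamma$ have negative real part by Lemma~\ref{lem:decay}. The matrix $\Gamma R$ is a nonnegative $2\times2$ matrix, so its eigenvalues are real. Its trace is at least $k_1r_{11}>0$, so one of the two eigenvalues of $-\Gamma R$ is negative.
\end{proof}

\end{document}
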